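\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\writhe}{wr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Ann}{\mathcal{A}}

\begin{document}

\title{An Exact Formula for the Height of Knotoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the height of every knotoid in $S^2$. It is the least number of meridians needed to factor one of an explicit family of words, in a group read from any diagram, and it can be computed by an algorithm. We show that the arrow polynomial determines the affine index polynomial, and we construct knotoids of arbitrarily large height for which the bounds given by these two polynomials and by the Turaev polynomial are all at most $1$. We also show that Khovanov homology detects the trivial knotoid and that its winding grading detects proper knotoids.
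\end{abstract}
\maketitle

\section{Introduction}

Knotoids, whose study was begun by V.~Turaev \cite{Tu}, are knot diagrams with two free ends. The \textit{height} $h(K)$ of a knotoid $K$ in $S^2$ is the least number of strands that separate the ends, over all of its diagrams. It vanishes exactly when the knotoid comes from a classical knot. Every diagram gives an upper bound for the height, so the difficulty lies in bounding it from below.

N.~G\"ug\"umc\"u and L.H.~Kauffman \cite[Theorems 4.12 and 5.4]{GK} proved that the height is at least the degree of the affine index polynomial and at least the $\Lambda$-degree of the arrow polynomial. Turaev \cite{Tu} obtained a bound from his two-variable bracket polynomial. L.~Linov \cite{Li} split the height into a positive and a negative part and bounded each part by the Turaev polynomial and by the index polynomial of \cite{KIL}. D.~Kutluay \cite{Ku} categorified the Turaev polynomial. To our knowledge, no algebraic invariant has been shown to give the height in general, and no algorithm for the height has been given.

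In this paper we replace these inequalities by an equality. From any diagram of $K$ we write down a group with a distinguished meridian, and words $\lambda_j$, $j\in\mathbb{Z}$, in this group. Let $\|\lambda_j\|$ be the least number of conjugates of the meridian and its inverse whose product is $\lambda_j$. Our main result, Theorem \ref{thm:main}, is that
\[
h(K)=\min_j\|\lambda_j\|
\]
for every knotoid in $S^2$. There are similar formulas for the signed heights.

It is natural to ask whether the polynomial bounds were already close to the truth. The corresponding question for links in a solid torus is the wrapping number conjecture of J.~Hoste and J.~Przytycki \cite{HP}. Q.~Ren \cite{Re} recently disproved it with a knot of wrapping number $4$ whose bracket has degree at most $2$. We show that, for knotoids and for knots in a solid torus alike, the degree can stay at most $1$ while the geometric quantity tends to infinity.

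The second section recalls shortcuts and describes the height by discs in a solid torus. The third section contains the formula for the height, which rests on a form of Dehn's lemma that keeps count of intersections. We then prove that the height is computable, and that deciding whether it is at most a given number is in NP.

The fourth section is about the polynomial bounds. We recover the affine index polynomial from a derivative of the arrow polynomial. So the affine index bound is never the better of the two, which answers Question 5 of \cite[Section 6]{GK}. We then construct the examples just mentioned.

In the fifth section we apply theorems of Y.~Xie and B.~Zhang to Kutluay's homology. This gives a lower bound that is positive for every proper knotoid and is exact for two classes of knotoids. It also answers Question 6 of \cite[Section 6]{GK}, with coefficients in $\mathbb{Z}/2$. We do not prove that this homological bound is always exact. That problem and some others are listed in the last section.

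\section{Knotoids}

A \textit{knotoid diagram} is a generic immersion of $[0,1]$ in the oriented sphere, with over/under data at the double points. It is oriented from its \textit{tail} to its \textit{head}. A \textit{knotoid} is a class of diagrams under isotopy and Reidemeister moves away from the endpoints. We use the same letter for a diagram and its knotoid.

A \textit{shortcut} is an embedded arc $a$ from the tail to the head that is transverse to $K$ and misses the crossings. An interior intersection point is positive if $K$ passes from the left of $a$ to its right, and negative otherwise. The sum of these signs is denoted by $K\cdot a$.

\begin{definition}
For $j\in\mathbb{Z}$, let $m_j(K)$ be the least number of intersection points, over all diagrams of $K$ and all shortcuts with $K\cdot a=j$. The \textit{height} and the \textit{signed heights} of $K$ are
\[
h(K)=\min_j m_j(K),\qquad h_\pm(K)=\min_j\frac{m_j(K)\pm j}{2}.
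\]
\end{definition}

Thus $h_\pm$ is the least number of intersections of a given sign. Note that $m_j\geq|j|$ and $m_j\equiv j \pmod 2$. Linov \cite[Theorem 1.3]{Li} proved that $h=h_++h_-$. A knotoid of height zero is of \textit{knot-type}, and any other knotoid is \textit{proper}.

\subsection{An Interpretation of the Height in the Solid Torus}

Remove small open discs around the endpoints of a diagram $K$. What remains of the sphere is an annulus $\Ann$. Put $I=[-1,1]$ and $V=\Ann\times I$. The diagram lifts to a properly embedded arc $k$ in the solid torus $V$, with one end on each of the two walls $\partial\Ann\times I$.

We regard a shortcut as a spanning arc of $\Ann$ whose ends miss $K$. Sliding one of its ends along $\partial\Ann$ past an end of $K$ changes $K\cdot a$ by $\pm1$. Up to isotopies that do not do this, there is exactly one spanning arc $a$ with $K\cdot a=j$. We write $\gamma_j$ for the curve $\partial(a\times I)$ in $\partial V\setminus k$.

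The following lemma is a form of Turaev's description of the height by spanning discs; see \cite{Tu} and \cite[Section 2]{Li}.

\begin{lem}\label{lem:disc}
The number $m_j(K)$ is the least number of transverse intersections of $k$ with an embedded disc in $V$ bounded by $\gamma_j$.
\end{lem}

\begin{proof}
An equivalence of two diagrams gives a homeomorphism of the corresponding pairs $(V,k)$. On $\partial V$ it is the product of an orientation preserving homeomorphism of annuli with the identity of $I$, so it preserves the isotopy class of $\gamma_j$. Hence a shortcut $a'$ of any diagram $K'$ of the knotoid, with $K'\cdot a'=j$, gives a disc bounded by $\gamma_j$ with the same number of intersections.

Conversely, since $V$ is irreducible, any disc bounded by $\partial(a\times I)$ is carried to $a\times I$ by an isotopy of $V$ fixed on $\partial V$. After a small perturbation, the image of $k$ projects to a diagram equivalent to $K$. This diagram meets $a$ as often as $k$ met the disc, with algebraic intersection number $j$.
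\end{proof}

\section{The Meridional Norm}

\subsection{A Group Labeling}

The affine index polynomial comes from labeling the arcs of a diagram by integers. Here we label them by generators of a group.

Let $a$ be any shortcut of a diagram $K$. Let $p_1,\dots,p_m$ be its intersections with $K$, in order along $a$, with signs $\epsilon_1,\dots,\epsilon_m$, and put $e=K\cdot a$. Cut $K$ at its undercrossings and at the points $p_i$, and call the pieces \textit{arcs}. Let $x$ be the arc at the tail. Let $\ell_i$ and $r_i$ be the arcs that meet $p_i$ from the left and from the right of $a$.

\begin{definition}
The group $G(K)$ is generated by the arcs and one more element $y$. At a crossing of sign $s$, with overarc $o$, incoming underarc $v$ and outgoing underarc $v'$, there is the relation $v'=o^{-s}vo^s$. At $p_i$ there is the relation $\ell_i=yr_iy^{-1}$. For $n\in\mathbb{Z}$ we put
\[
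\lambda_{e+n}=y^n(y^{-1}x)^n\,r_1^{\epsilon_1}\cdots r_m^{\epsilon_m}.
\]
The \textit{meridional norm} $\|g\|$ of an element $g$ in the normal closure of $x$ is the least number of conjugates of $x^{\pm1}$ whose product is $g$.
\end{definition}

All arcs are conjugate to $x$, so $\|\lambda_j\|$ is defined.

\begin{lem}\label{lem:group}
There is an isomorphism $G(K)\cong\pi_1(V\setminus k)$ under which $x$ is a meridian of $k$ and $\lambda_j$ is represented by $\gamma_j$.
\end{lem}

\begin{proof}
Cut $\Ann$ along $a$ and draw it as a rectangle, with the tail on the lower side and a copy of $a$ running up each vertical side. The arcs $r_i$ meet the left side. Over the rectangle we have a tangle in a ball, whose complement has the Wirtinger presentation. Regluing along the punctured disc over $a$ adds the generator $y$, which crosses the top face from left to right, and the relations $\ell_i=yr_iy^{-1}$.

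Number the copies of the rectangle in the universal cover of $\Ann$ from left to right. For a spanning arc $b$, the curve $\partial(b\times I)$ is represented by the product of the meridians of the strands that $b$ crosses. Each is taken with the sign of the intersection, and is conjugated by $y^q$ if it is crossed in the $q$-th copy. For $b=a$ this gives $\lambda_e$. For $n>0$, let $b$ run leftwards along the lower side past $n$ copies of the tail, and then up $a$. Then $K\cdot b=e+n$, and the word is
\[
(y^{n-1}xy^{1-n})\cdots(yxy^{-1})\,x\,\lambda_e=y^n(y^{-1}x)^n\lambda_e.
\]
For $n<0$ we run rightwards and obtain $(y^nx^{-1}y^{-n})\cdots(y^{-1}x^{-1}y)\lambda_e$, which again equals $y^n(y^{-1}x)^n\lambda_e$.
\end{proof}

\subsection{Dehn's Lemma with Weights}

Let $M$ be a compact orientable $3$-manifold. Let $\Gamma$ be a finite graph in $M$ whose open edges lie in the interior of $M$. Give each edge a non-negative weight in an ordered abelian group. A \textit{singular disc} is a piecewise linear map $f\colon D^2\to M$ with $f^{-1}(\partial M)=\partial D^2$ that has no singularities near $\partial D^2$, misses the vertices of $\Gamma$ and is transverse to its edges. Its \textit{weight} $\wt(f)$ is the sum, over the points of $f^{-1}(\Gamma)$, of the weights of the edges met. When $\Gamma$ is an arc, a link or a tangle and nothing else is said, all weights are $1$.

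The proof of the next lemma is the tower construction of Papakyriakopoulos, as presented in \cite[Theorem 3.1]{Ha}, with a count added. That the tower does not increase area is an idea of Meeks and Yau \cite{MY}; see also \cite{JR}. For spanning discs of knotoids whose only singularities are double circles, the count appears in \cite[Lemma 3.1]{Li}.

\begin{lem}\label{lem:dehn}
For every singular disc $f$ there is an embedded disc with the same boundary and with weight at most $\wt(f)$.
\end{lem}

\begin{proof}
By general position, the points of $f^{-1}(\Gamma)$ have distinct images away from the singular set. Let $M_0$ be a regular neighborhood of $f(D^2)$, so thin that it meets $\Gamma$ in one short arc for each of these points. If $M_i$ has a connected double cover, lift the disc to that cover and let $M_{i+1}$ be a regular neighborhood of the lifted image. Only one of the two lifts of a short arc meets the lifted disc. So $M_{i+1}$ again contains one short arc for each point of $f^{-1}(\Gamma)$.

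The process stops at a manifold $M_r$ all of whose boundary components are spheres \cite{Ha}. The lifted boundary curve divides one of these spheres into two discs. Each short arc has two ends on $\partial M_r$, so the two discs have total weight at most $2\wt(f)$. Take the lighter one and push its interior into the interior of $M_r$.

Now descend the tower. An embedded disc in $M_{i+1}$ projects to a disc in $M_i$ which, after a perturbation, has only double circles as singularities, and these miss $\Gamma$. Remove them one at a time by the usual operations. If a double circle has two nested preimages, replace the larger subdisc by the smaller one. If it has two preimages bounding disjoint subdiscs, interchange the subdiscs. If it has one preimage, reglue the subdisc by a half turn. In each case the new disc is made from pieces of the old one, and no piece is used twice. Hence the weight never increases, and we arrive at the required disc in $M_0\subset M$.
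\end{proof}

\subsection{The Height of a Knotoid and the Meridional Norm}

\begin{thm}\label{thm:main}
Let $K$ be a knotoid in $S^2$, and form $G(K)$ and the words $\lambda_j$ from any diagram and any shortcut. Then $m_j(K)=\|\lambda_j\|$ for every $j$. In particular,
\[
h(K)=\min_j\|\lambda_j\|,\qquad h_\pm(K)=\min_j\frac{\|\lambda_j\|\pm j}{2},
\]
and $K$ is of knot-type if and only if $\lambda_0=1$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:disc}, $\gamma_j$ bounds a disc that meets $k$ in $m_j$ points. By Lemma \ref{lem:group}, this disc expresses $\lambda_j$ as a product of $m_j$ conjugates of $x^{\pm1}$. So $\|\lambda_j\|\leq m_j$.

Conversely, suppose that $\lambda_j$ is a product of $m$ such conjugates. Then there is a map of a disc with $m$ holes into $V\setminus k$ that sends the outer boundary to $\gamma_j$ and the other boundary circles to small meridians of $k$. Filling the holes gives a singular disc of weight $m$. By Lemma \ref{lem:dehn}, $\gamma_j$ bounds an embedded disc meeting $k$ in at most $m$ points. So $m_j\leq m$ by Lemma \ref{lem:disc}. The last statement follows because $m_j\geq|j|$.
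\end{proof}

\begin{rem}
Every representation of $G(K)$ now gives a lower bound. If $\rho$ is a linear representation with $\rho(x)\neq1$, then
\[
h(K)\geq\min_j\frac{\rank(\rho(\lambda_j)-1)}{\rank(\rho(x)-1)},
\]
because $g\mapsto\rank(\rho(g)-1)$ is subadditive and invariant under conjugation and inversion.
\end{rem}

\begin{example}
Take the knotoid with two positive crossings whose shortcut meets it once, positively. Its group is $\langle x,r,y\mid r^{-1}xr=yry^{-1}\rangle$, with $\lambda_1=r$ and $\lambda_0=y^{-1}x^{-1}yr$. The labeling $x,y\mapsto(1\,2)$, $r\mapsto(2\,3)$ satisfies the relation and sends $\lambda_0$ to a $3$-cycle. Hence the height is $1$.
\end{example}

\subsection{Computing the Height}

We use the theory of normal surfaces as in \cite[Chapters 3 and 4]{Mat}. The exchange argument below follows Haken and Jaco--Oertel \cite{JO}, and Lemma \ref{lem:dehn} shortens it.

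Triangulate $V$ so that $k$ is a union of interior edges and $\gamma_j$ is a normal curve that meets each edge at most once. Let $\Gamma$ be the union of all interior edges. Give the edges of $k$ weight $(1,1)$ and the others weight $(0,1)$, in $\mathbb{Z}^2$ with the lexicographic order. An embedded disc of least weight bounded by $\gamma_j$ then meets $k$ in exactly $m_j$ points.

\begin{lem}\label{lem:fund}
Some disc of least weight bounded by $\gamma_j$ is a fundamental normal surface.
\end{lem}

\begin{proof}
The normalization moves do not increase the number of intersections with any edge. They do not move $\gamma_j$, since it meets no edge twice. So there is a normal disc $D$ of least weight.

Suppose that $D=F_1+F_2$, where both summands are non-empty normal surfaces. The curves $\partial F_1$ and $\partial F_2$ meet no common edge, so they are disjoint. As $\gamma_j$ is connected, we may assume that $F_2$ is closed. Then $F_2$ is orientable, and every circle $c$ of $F_1\cap F_2$ is two-sided in both surfaces. The regular exchange along $c$ leaves two curves $c',c''$ on $D$, joined by a thin annulus that misses $\Gamma$. They bound subdiscs $D',D''$ of $D$. Replacing $D'$ by the thin annulus together with $D''$ gives a singular disc, so $\wt(D'')\geq\wt(D')$ by Lemma \ref{lem:dehn}. By symmetry the two weights are equal. Call their common value $\omega(c)$.

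Cut $D$ along all the curves $c',c''$. Each piece comes from $F_1$ or from $F_2$. A piece from $F_2$ does not contain $\partial D$, so its weight is the value of $\omega$ on its outer boundary minus the values on its inner boundaries. Two of the four sides of $c'\cup c''$ belong to $F_2$. Let $i(c)$ be the number of these two that face into the corresponding subdisc. Summing over the pieces from $F_2$, we get
\[
0<\wt(F_2)=\sum_c\bigl(2i(c)-2\bigr)\,\omega(c).
\]
Hence $i(c)=2$ for some $c$.

For this $c$, the irregular exchange joins the outer side of $c'$ to the inner side of $c''$, and the outer side of $c''$ to the inner side of $c'$. Make this exchange, and keep all other exchanges regular. If $D'$ and $D''$ are disjoint, the result is a disc. If they are nested, it is a disc together with a closed surface of weight zero. In both cases the disc is bounded by $\gamma_j$ and has the same weight as $D$.

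A cut and paste of two normal surfaces that includes an irregular exchange always produces a return, that is, an arc in a face with both ends on one edge \cite{JO,Mat}. That edge is interior, and the return lies in our disc. Removing it lowers the weight, a contradiction.
\end{proof}

\begin{thm}\label{thm:alg}
There is an algorithm that computes $h(K)$ and $h_\pm(K)$ from a diagram of $K$. The problem of deciding whether $h(K)\leq m$ is in NP.
\end{thm}

\begin{proof}
A diagram with $n$ crossings has $n+1$ regions, so $h(K)\leq n$. Since $m_j\geq|j|$, the height is attained for some $j$ with $|j|\leq n$. The same $j$ gives $h_\pm$, because $h=h_++h_-$.

For each such $j$ we can construct a triangulation as above, with a number $t$ of tetrahedra polynomial in $n$. The coordinates of a fundamental normal surface are at most $t\,2^{7t+2}$ \cite[Lemma 6.1]{HLP}. So Lemma \ref{lem:fund} reduces the computation of $m_j$ to a finite search.

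A certificate for $h(K)\leq m$ consists of $j$ and the coordinate vector of a disc, and has polynomial length. Admissibility, the matching equations, the boundary, the Euler characteristic and the number of intersections with $k$ are read directly from the coordinates. Connectedness can be checked in polynomial time by \cite{AHT}.
\end{proof}

\section{The Arrow Polynomial}

A state $S$ of a diagram consists of circles and one long segment. Let $|S|$ be its number of components, and let $\sigma(S)$ be the number of $A$-smoothings minus the number of $B$-smoothings. Let $S\cdot a$ be the algebraic intersection number of the long segment, oriented from tail to head, with a shortcut $a$. The \textit{Turaev polynomial} \cite{Tu} is the invariant
\[
T_K(A,u)=(-A^3)^{-\writhe(K)}u^{-K\cdot a}\sum_S A^{\sigma(S)}(-A^2-A^{-2})^{|S|-1}u^{S\cdot a}.
\]
It is defined in the same way when closed components are present, and it is even in both variables. We write $T_K=\sum_i c_i(A)u^{2i}$. Turaev's bound says that half the span of $T_K$ in $u$ is at most $h(K)$.

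In the arrow polynomial \cite[Section 5]{GK}, each disoriented smoothing creates two cusps. Consecutive cusps cancel when their insides lie on the same side of the component. A long segment left with $2i$ cusps contributes $\Lambda_i$. We write the writhe-normalized arrow polynomial as $f_0(A)+\sum_{i\geq1}f_i(A)\Lambda_i$. The next lemma is the knotoid form of the homological description of the arrow polynomial; compare \cite{Mi}.

\begin{lem}\label{lem:arrow}
We have $f_0=c_0$, and $f_i=c_i+c_{-i}$ for $i\geq1$.
\end{lem}

\begin{proof}
Close up $K$ with the reversed shortcut. Number the regions of this closed curve so that the number rises by one when the curve is crossed from right to left. Label each edge of $K$, also cut at the shortcut, by the number of the region on its right.

Follow the long segment of a state. The label does not change at an oriented smoothing. At a cusp it rises by one if the cusp is a sink with its inside on our left, or a source with its inside on our right. Otherwise it falls by one. Sinks and sources alternate, so a cancelling pair contributes $0$, and $2i$ surviving cusps contribute $\pm2i$. The passages across the shortcut contribute $\eta\,S\cdot a$ for a fixed sign $\eta$.

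The total change is the same for all states. The state with only oriented smoothings has no cusps, and it has $S\cdot a=K\cdot a$ because its circles do not separate the endpoints. Hence $2i=|S\cdot a-K\cdot a|$ for every state. The same count shows that no cusps survive on circles.
\end{proof}

\subsection{A Comparison of Bounds: Affine Index vs Arrow}

The affine index polynomial is $P_K(t)=\sum_c\sgn(c)(t^{w_K(c)}-1)$, summed over the crossings. Up to sign, $w_K(c)$ is the algebraic intersection number of the loop at $c$ with the rest of the diagram \cite[proof of Theorem 4.12]{GK}. We also use two results of that paper: crossing changes turn any knotoid in $S^2$ into the trivial one \cite[Proposition 3.6]{GK}, and $P_K(t)=P_K(t^{-1})$ \cite[Theorem 4.10]{GK}.

\begin{thm}\label{thm:derivative}
For every knotoid $K$ in $S^2$,
\[
P_K(t)=\frac14\sum_{i\geq1}f_i'(1)\,(t^i+t^{-i}-2).
\]
In particular, the degree of $P_K$ is at most the $\Lambda$-degree of the arrow polynomial.
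\end{thm}

\begin{proof}
Let $w(c)$ be the algebraic intersection number of the loop at $c$ with a shortcut. The rest of the diagram and the shortcut form a closed curve, so $w(c)=\pm w_K(c)$. Put $F_K(t)=\sum_c\sgn(c)(t^{w(c)}-1)$. Up to conventions this is the index polynomial of \cite{KIL}. It is an invariant: the crossing of a first Reidemeister move has $w=0$, the two crossings of a second move have equal $w$ and opposite signs, and a third move preserves $w$ and signs.

Let $K_+,K_-,K_0$ be the usual skein triple at a crossing $c$, and put $w=w(c)$. Then
\begin{equation}\label{eq:skein}
A^4T_{K_+}-A^{-4}T_{K_-}=(A^{-2}-A^2)\,T_{K_0}.
\end{equation}
So $T_K(\pm1,u)$ is unchanged by crossing changes, and it equals $1$ for every knotoid.

The diagram $K_0$ has a segment, with intersection number $e$ say, and a closed component with intersection number $w$. Suppose the two cross, and expand at one such crossing with $A=-1$. Both smoothings are knotoid diagrams, with intersection numbers $e+w$ and $e-w$. Therefore
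\[
T_{K_0}(\pm1,u)=-u^{-e-w}(u^{e+w}+u^{e-w})=-(1+u^{-2w}).
\]
If the two components do not cross, then $w=0$ and the value is $-2$, so the formula still holds.

Put $D_K(u)=\partial_AT_K(1,u)$. Differentiating \eqref{eq:skein} at $A=1$ gives
\[
D_{K_+}-D_{K_-}=4(u^{-2w}-1)=2F_{K_+}(u^{-2})-2F_{K_-}(u^{-2}).
\]
The invariant $D_K(u)-2F_K(u^{-2})$ is thus unchanged by crossing changes. It vanishes on the trivial knotoid, so it vanishes always.

By Lemma \ref{lem:arrow}, for $i\geq1$ we get $f_i'(1)=2\sum_{|w(c)|=i}\sgn(c)$. By the symmetry of $P_K$, this is four times the coefficient of $t^i$ in $P_K$, and also of $t^{-i}$. The constant term is determined by $P_K(1)=0$.
\end{proof}

\begin{example}
The knotoid of \cite[Example 5.3]{GK} has $f_1=A^{-18}(A^4-A^{-4})$ and $f_2=A^{-18}(A^2-A^{-2})$. So $f_1'(1)=8$ and $f_2'(1)=4$. The theorem gives $P_K=t^2+2t+2t^{-1}+t^{-2}-6$, as computed there.
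\end{example}

\subsection{Knotoids of Large Height and Degree One}

A \textit{$w$-tangle} is a tangle in $D^2\times I$ with $w$ ends at the bottom and $w$ at the top. Its \textit{width} is the least number of intersections with a disc bounded by $\partial D^2\times\{0\}$. A braid on $w$ strands has width $w$. For odd $w$, we call a $w$-tangle \textit{thin} if its bracket expansion in the Temperley--Lieb algebra involves only diagrams with exactly one through strand. The \textit{wrapping number} of a link in a solid torus is its least number of intersections with a meridian disc. By Lemma \ref{lem:dehn}, singular discs may be allowed in the definitions of width and wrapping number.

\begin{lem}\label{lem:stack}
If $X_1,\dots,X_r$ are $w$-tangles of width $w$, then the closure of $X_1\cdots X_r$ in the solid torus has wrapping number $w$.
\end{lem}

\begin{proof}
The upper bound is clear. The infinite cyclic cover of the solid torus is a stack of blocks, each containing one of the tangles. The blocks are separated by level discs, each meeting the lifted link in $w$ points. Lift a meridian disc $\Delta$ to the cover. We may assume that it is transverse to the level discs and that its boundary misses them.

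A circle of intersection that is innermost in $\Delta$ bounds a subdisc $\delta$ of $\Delta$ lying in one block. It also bounds a disc $\delta'$ in a level disc $E$. The singular disc $(E\setminus\delta')\cup\delta$ lies in that block, so it meets the tangle at least $w$ times. Hence $\delta$ has at least as many intersections with the link as $\delta'$ has. Replace $\delta$ by a copy of $\delta'$ pushed off $E$. The disc $\Delta$ may become singular, but its other circles are unchanged, so we can repeat the step. In the end $\Delta$ lies in one block, where it has at least $w$ intersections.
\end{proof}

The idea of using the kernel of the Burau representation to lower the degree of the bracket comes from \cite{Re}, where six strands are used. With five strands the degree drops to one, and this makes it possible to iterate. We need Bigelow's theorem \cite{Bi} that the Burau representation of $B_5$ is not faithful. Its kernel consists of pure braids of exponent sum zero, as one sees by putting $t=1$ and by taking determinants.

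\begin{lem}\label{lem:beta}
The kernel contains a braid $\beta$ such that $\beta^{-1}\sigma_1\beta$ and $\sigma_4$ do not commute.
\end{lem}

\begin{proof}
Call a curve in the five times punctured disc \textit{small} if it surrounds exactly two punctures. If two half twists commute, then so do the Dehn twists about their small curves, and these curves can be made disjoint. The braid group is transitive on ordered pairs of disjoint non-isotopic small curves, and the kernel is normal. So if the lemma fails, then $\beta(g)$ can be isotoped off $g'$ for every such pair $(g,g')$ and every $\beta$ in the kernel.

Fix $g$, and let $p,q,r$ be the punctures outside it. Choose three arcs outside $g$ with disjoint interiors: two from $p$ to $q$, which together enclose just the two punctures inside $g$, and one from $q$ to $r$. Since $\beta$ is pure, $\beta(g)$ is not the small curve of any of these arcs. So it can be isotoped off all three arcs. The only small curve in their complement is $g$, and hence $\beta(g)=g$.

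Thus $\beta$ commutes with every $\sigma_i$, so it is a power of the full twist. Its exponent sum is zero, so $\beta=1$. This contradicts Bigelow's theorem.
\end{proof}

Let $X_1$ be the $3$-tangle which consists, from bottom to top, of a cup in positions $4,5$, the braid $\beta$, and a cap in positions $1,2$. Since $\beta$ is pure, $X_1$ has one through strand and no closed components, and its closure $J$ is a knot.

\begin{lem}\label{lem:base}
The tangle $X_1$ is thin and has width $3$.
\end{lem}

\begin{proof}
Consider the crossingless diagrams from three points to five points, modulo those with one through strand. They have a basis $v_1,\dots,v_4$, where $v_i$ has a cup in positions $i,i+1$. On this module, $\sigma_i\mapsto A^{-1}\sigma_i$ defines the reduced Burau representation with $t=A^{-4}$, up to a change of basis (compare \cite[Section 2.2]{Re}). So $\beta v_4=v_4$ modulo diagrams with one through strand. Capping $v_4$ in positions $1,2$ also leaves one through strand. Hence $X_1$ is thin.

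The width is odd, so we need only exclude $1$. Let $M$ be the double cover of $D^2\times I$ branched over $X_1$. The bottom disc lifts to a once-punctured torus $R$. The disc just above the cup lifts to a surface $\Sigma$ of genus two. The manifold $M$ is obtained from $R\times I$ by attaching a $1$-handle, whose belt circle is a curve $c_-\subset\Sigma$, and then a $2$-handle along a curve $c_+\subset\Sigma$. The Dehn twists about $c_-$ and $c_+$ are the lifts of the two half twists of Lemma \ref{lem:beta}. The lifting homomorphism from $B_5$ to the mapping class group of $\Sigma$ is injective \cite{BH}, so these twists do not commute. Put $c_+$ and $c_-$ in minimal position. They then intersect.

The group $\pi_1M$ is the quotient of the free group $\pi_1R*\langle s\rangle$ by the word of $c_+$. This word has a letter $s^{\pm1}$ for each point of $c_+\cap c_-$. We claim that none of these letters cancel, even cyclically. Cutting $\Sigma$ along $c_-$ gives $R$ with two holes, and each hole carries the same number of ends of arcs of $c_+$. A cancellation would come from an arc that joins one hole to itself and cuts off a disc in $R$. By minimality, this disc contains the second hole, and no arc joins the second hole to itself. So every arc leaving the second hole ends on the first, and the first hole carries at least two more ends than the second. This is impossible.

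By Magnus's Freiheitssatz, if a cyclically reduced relator involves a generator, then the remaining generators span a free subgroup of the one-relator group \cite{LS}. So $\pi_1R$ injects into $\pi_1M$, and $\partial R$ is not null-homotopic in $M$. But a disc meeting $X_1$ once would lift to a disc with boundary parallel to $\partial R$.
\end{proof}

Define a $3^{n+1}$-tangle $X_{n+1}$ inductively. Take the blackboard $3^n$-cable of $X_1$, and insert a copy of $X_n$ into each of its three cabled strands. By induction, $X_n$ has one through strand and no closed components.

\begin{prop}\label{prop:iterate}
The tangle $X_n$ is thin and has width $3^n$.
\end{prop}

\begin{proof}
We use induction, starting from Lemma \ref{lem:base}. Expand the three copies of $X_n$ in $X_{n+1}$. In every term, each copy narrows its cable to a single strand. Slide the two crossingless halves of each copy along the cable, to its two ends. This is a regular isotopy, and it leaves an uncabled $X_1$ between two crossingless tangles. Since $X_1$ is thin, so is $X_{n+1}$.

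The closure $L$ of $X_{n+1}$ lies in a solid torus neighborhood $N$ of $J$. Inside $N$ it is the closure of a product of three copies of $X_n$, some turned upside down. By Lemma \ref{lem:stack}, $L$ has wrapping number $3^n$ in $N$, and $J$ has wrapping number $3$. It suffices to show that every meridian disc $\Delta$ of the ambient solid torus meets $L$ at least $3^{n+1}$ times. This is Schubert's multiplicativity \cite{Sch}, and we include the argument because $L$ may be a link.

Make $\Delta$ transverse to $\partial N$. Replace each maximal subdisc whose boundary is trivial on $\partial N$ by a disc parallel to $\partial N$ and pushed off it. This adds no intersections with $L$. The remaining circles are disjoint and essential on $\partial N$, and there is at least one because $J$ has positive wrapping number. An innermost circle bounds a singular disc on one side of $\partial N$. That side cannot be the outside, since Dehn's lemma would then put $J$ in a ball. So all the circles are meridians of $N$, and each innermost subdisc meets $L$ at least $3^n$ times.

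Suppose there are $r$ outermost circles in $\Delta$. Replacing the subdiscs they bound by meridian discs of $N$ gives a singular disc that meets $J$ in $r$ points. So $r\geq3$. Each of these subdiscs contains an innermost one, and the bound follows.
\end{proof}

\begin{thm}\label{thm:gap}
For every $n\geq1$ there is a knotoid $K_n$ in $S^2$ with
\[
h(K_n)\geq\frac{3^n-1}{2}
\]
whose Turaev polynomial has span at most $2$ in $u$, whose arrow polynomial has $\Lambda$-degree at most $1$, and whose affine index polynomial has degree at most $1$. There is also a knot in the solid torus with wrapping number $3^n$ whose Kauffman bracket is a multiple of the core circle.
\end{thm}

\begin{proof}
Since $X_n$ has one through strand and no closed components, we can choose a braid $b$ such that the closure $L$ of $X_nb$ is a knot. It has wrapping number $3^n$ by Proposition \ref{prop:iterate} and Lemma \ref{lem:stack}. Its bracket is a multiple of the core because $X_n$ is thin.

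Write $b=b'\delta$, where in $\delta$ the first strand passes over all the others to the last position. Delete this overpassing strand from the annular diagram of $L$, and extend the two free ends to the two boundary circles. The result is a knotoid diagram $K_n$ in $\Ann$. The radial arc $a$ along the bottom of $X_n$ is a shortcut with $K_n\cdot a=\pm1$.

We recover $L$ from $k$ by adding an arc pushed in from $\partial V$, which runs over a radial arc disjoint from $a$. A shortcut with intersection number $j$, obtained by twisting $a$, meets this radial arc in at most $|j|+1$ points. By Lemma \ref{lem:disc},
\[
3^n\leq m_j+|j|+1\leq 2m_j+1
\]
for every $j$. This is the bound on the height.

Now expand $X_n$ in the state sum for $T_{K_n}$. In each term we can move $a$, keeping its ends fixed, so that it crosses only the single through strand. So only states with $S\cdot a=\pm1$ remain. Hence $T_{K_n}$ involves only $u^0$ and one of $u^{\pm2}$. The other two statements follow from Lemma \ref{lem:arrow} and Theorem \ref{thm:derivative}.
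\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:derivative} shows that $F_K(u^{-2})=\frac12\partial_AT_K(1,u)$. So the two polynomial bounds of \cite{Li} also give at most $1$ for $K_n$.
\end{rem}

\section{Winding Homology}

The \textit{winding homology} $W(K)$ of \cite{Ku} is built from the cube of states in the same way as reduced Khovanov homology, with the long segment as the marked component. An edge of the cube along which the number of components does not change carries the zero map. The differential preserves the \textit{winding grading} $S\cdot a-K\cdot a$. Forgetting this grading gives the Khovanov homology of the knotoid. Kutluay works over $\mathbb{Q}$, and we take coefficients in $\mathbb{Z}/2$.

\begin{definition}
Let $s(K)$ be half the difference between the largest and the smallest winding grading in which $W(K)$ is nonzero.
\end{definition}

The graded Euler characteristic of $W(K)$ is $T_K$, so $s(K)$ is at least Turaev's bound. A minimal shortcut shows that $s(K)\leq h(K)$.

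The substance of this section comes from two theorems of Xie and Zhang, both proved with instanton homology. They concern the homology of links in thickened surfaces defined in \cite{APS}.

\begin{thm}[{\cite[Theorem 1.2]{XZ2}}]\label{thm:torus}
Let $c$ be an essential simple closed curve on $T^2$. A link in $T^2\times I$ can be isotoped off $c\times I$ if and only if its homology over $\mathbb{Z}/2$ is supported in gradings that are multiples of $[c]$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{XZ1}, with the spectral sequence of \cite{Xi}}]\label{thm:annulus}
Let $L$ be a link in a solid torus. Let $\nu$ be the minimum of $2g+n$ over connected oriented surfaces bounded by a meridian, where $g$ is the genus and $n$ is the number of intersections with $L$. Then the annular Khovanov homology of $L$ over $\mathbb{C}$ is nonzero in annular grading $\nu$.
\end{thm}

\subsection{Winding Homology and the Height of Knotoids}

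\begin{thm}\label{thm:detect}
A knotoid $K$ in $S^2$ is proper if and only if $s(K)\geq1$. It is trivial if and only if $W(K)$ has dimension one.
\end{thm}

\begin{proof}
Glue the two boundary circles of $\Ann$ so that the ends of $K$ meet. Then $k$ becomes a knot $\hat k$ in $T^2\times I$. The two walls become one annulus $Y$, which meets $\hat k$ once. Each state has exactly one essential circle $c$. It crosses the gluing circle once, and its isotopy class is determined by $S\cdot a$.

In the complex of \cite{APS}, this circle has two labels, of gradings $\pm[c]$, and the differential preserves the label. For either label, merging a trivial circle into $c$, or splitting one off, acts as it does on the marked component in the reduced complex. So the homology of $\hat k$ is the sum of two copies of $W(K)$.

Suppose that $s(K)=0$. By Theorem \ref{thm:torus}, $\hat k$ misses an annulus $Z$ that is isotopic rel boundary to $c\times I$, for one such curve $c$. The intersection $Z\cap Y$ consists of a spanning arc and of circles that are trivial in both annuli. The two discs bounded by such a circle form a null-homotopic sphere, which has algebraic intersection number zero with $\hat k$. So the disc in $Y$ misses $\hat k$. We can therefore remove the circles by surgery on $Z$, starting with one that is innermost in $Y$.

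Cutting along $Y$ now turns $Z$ into a disc in $V\setminus k$. Its boundary crosses the top, the bottom and each wall of $V$ in one spanning arc. After an isotopy that avoids the ends of $k$, the two wall arcs are vertical. The top and bottom arcs then have isotopic projections rel endpoints, because the boundary is null-homotopic in $V$. So the boundary is some $\gamma_j$, and $h(K)=0$ by Lemma \ref{lem:disc}. The converse follows from $s\leq h$.

If $W(K)$ has dimension one, then $s(K)=0$ and $K$ is of knot-type. In that case $W(K)$ is the reduced Khovanov homology of the corresponding knot. A knot for which this has rank one is trivial \cite{KM}. The converse is clear.
\end{proof}

\begin{thm}\label{thm:exact}
We have $s(K)=h(K)$ if $h(K)\leq2$, or if one of $h_+(K)$ and $h_-(K)$ is zero.
\end{thm}

\begin{proof}
Take a diagram and a shortcut with $h=h(K)$ intersections, and put $j=K\cdot a$. The hypothesis and the equality $h=h_++h_-$ give $|j\pm1|\geq h-1$ for both signs.

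Cut $\Ann$ along $a$ as in Lemma \ref{lem:group}. Count the tail among the left ends and the head among the right ends. We obtain an $(h+1)$-tangle $X$. The curve that separates its left ends from its right ends is $\gamma_{j+1}$. By parity $m_{j+1}\geq h+1$, so $X$ has width $h+1$.

Close up $X$ with a braid that matches the orientations. The resulting link $L$ has wrapping number $h+1$, by Lemma \ref{lem:stack}, and winding number $|j+1|$. For a surface of positive genus as in Theorem \ref{thm:annulus}, we have $2g+n\geq2+|j+1|\geq h+1$. So $\nu=h+1$. By universal coefficients, the annular homology of $L$ over $\mathbb{Z}/2$ is nonzero in annular grading $h+1$.

In that grading the braid has its braid-like smoothing, all essential circles have the positive label, and the states of $X$ are those with $h+1$ through strands. These are exactly the states of $K$ with $S\cdot a=h$, and the differentials agree. So $W(K)$ is nonzero in winding grading $h-j$.

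Now count the tail among the right ends and the head among the left ends. The same argument, with $\gamma_{j-1}$, shows that $W(K)$ is nonzero in winding grading $-h-j$. Hence $s(K)\geq h$.
\end{proof}

\section{Discussion}

Theorems \ref{thm:main} and \ref{thm:alg} determine the height of every knotoid, and Theorem \ref{thm:gap} shows that the height is not bounded by any function of the polynomial degrees considered here. We close with the questions that our methods leave open.

\begin{enumerate}
\item Theorems \ref{thm:detect} and \ref{thm:exact} cover only part of the natural statement. \textit{Is $s(K)=h(K)$ for every knotoid?} This is the knotoid version of the categorified wrapping number conjecture, which is discussed in \cite{Re}. The instanton theorems do not suffice for it, because they see surfaces of every genus and not only discs.\\

\item Our construction does not lower the degree below one. \textit{Is there a proper knotoid whose arrow polynomial has $\Lambda$-degree zero?} We also do not address the conjecture of \cite{GK} that the Jones polynomial detects the trivial knotoid.\\

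\item The meridional norm is defined in an infinite group. \textit{Is the height always attained by the rank bound of some finite-dimensional representation of $G(K)$?}\\

\item Deciding whether the height is at most $m$ is in NP. \textit{Is this problem NP-hard, or is it also in co-NP?}
\end{enumerate}

\end{document}
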